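# Bounded strictly proper scoring rules with affine-invariant divergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bolin and Wallin introduced generalized kernel scores, some robust and some locally scale invariant, and conjectured that no scoring rule has both properties. We disprove the conjecture. In every dimension we construct a strictly proper rule that is bounded in the observation and whose score differences are exactly invariant under all invertible affine maps. It needs no density and no moments, and it applies to finite ensembles. We characterize the classes of forecasts on which such a rule exists. We also prove that, under a smoothness assumption on the normal family, the conjecture is true for translation-invariant rules and for nonnegative losses.

## 1. Background

We use losses L = −S, so smaller is better. For Borel probability measures on ℝ^d, put

$$L(P,Q)=\int L(P,y)\,dQ(y),\qquad H(Q)=L(Q,Q),\qquad D(P,Q)=L(P,Q)-H(Q).$$

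The rule is *proper* if D ≥ 0, and *strictly proper* if also D(P,Q) > 0 for P ≠ Q. We write TP for the image of P under a map T. For η = (μ,σ) ∈ ℝ^d × (0,∞), let Q_η be the law of μ + σZ, where Z ∼ Q. The next two notions are from Bolin and Wallin [1].

* L is **robust** if L(P,·) is bounded for each P.
* L is **locally scale invariant at Q** if there is a symmetric matrix s such that, for every η,
$$D(Q_{\eta+\delta},Q_\eta)=\sigma^{-2}\delta^{\top}s\,\delta+o(|\delta|^2).$$

A constant rule has both properties with s = 0, so only s ≠ 0 is of interest.

Adding a function of y to L changes no ranking. The part of robustness that does not depend on this normalization is that the *score differences* L(P,·) − L(P′,·) are bounded.

### Previous results

The main theorem of [1] (Theorem 3 there) states the following. Let g be a continuous nonnegative negative definite kernel, and let h be convex, decreasing and differentiable. Then

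$$L(P,y)=-h(t_P)-2h'(t_P)\Big(\int g(x,y)\,dP(x)-t_P\Big),\qquad t_P=\iint g\,dP\,dP, \tag{1}$$

is proper.

One member of this family, the scaled CRPS, is strictly proper on the nondegenerate laws on ℝ with finite mean. It is shown in [1] to be locally scale invariant at laws with a smooth density satisfying further moment conditions. Its score differences grow linearly in y. The robust members given in [1] are not locally scale invariant. Section 7 of [1] conjectures that no rule has both properties. Section 4 of [1] asks for a proper rule that protects against outliers measured relative to the scale of the distribution.

Ólafsdóttir, Rootzén and Bolin later developed tail-weighted versions [2] and the intermediate "root score" [3]. None of the rules compared in [3, Table 1] has both properties. See [4] for a recent survey. I know of no earlier resolution of the conjecture.

The familiar rules with affine invariance each have a limitation:

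* The logarithmic score needs densities and has unbounded score differences.
* The Dawid–Sebastiani score is neither robust nor strictly proper.
* The robust Hölder scores of Kanamori and Fujisawa [5] need densities, and their divergences are invariant only up to a factor that depends on the map.

## 2. Results

For ν ≥ 1, let 𝒫_ν be the class of laws P on ℝ^d such that

$$P(V)<\frac{\nu+\dim V}{\nu+d}\quad\text{for every nonempty affine subspace }V\ne\mathbb R^d. \tag{2}$$

This is the condition of Kent and Tyler [6]. The class is convex, affine invariant and increasing in ν.

Already 𝒫₁ contains every law with a density, and every equally weighted ensemble of at least d + 2 points in general position. Any equally weighted ensemble of n points that affinely spans ℝ^d lies in 𝒫_ν once ν > n − d, because a j-dimensional subspace misses at least d − j of its points. For d = 1, condition (2) says that each atom has mass less than ν/(ν+1).

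Let θ = (m,Σ), with m ∈ ℝ^d and Σ positive definite. Define

$$\langle x,y\rangle_\theta=1+(x-m)^\top\Sigma^{-1}(y-m),\qquad \omega(y)=\log(1+|y|^2),$$

$$k_\theta(x,y)=\log\!\big(2\langle x,x\rangle_\theta\langle y,y\rangle_\theta-\langle x,y\rangle_\theta^2\big)+\frac{2\log\det\Sigma}{\nu+d}-\omega(x)-\omega(y). \tag{3}$$

Our rule is the kernel score whose kernel is selected by the forecast:

$$F_P(\theta)=\tfrac12\iint k_\theta\,dP\,dP,\qquad \theta_P=\operatorname*{argmin}_\theta F_P(\theta),$$

$$L(P,y)=\int k_{\theta_P}(x,y)\,dP(x)-F_P(\theta_P). \tag{4}$$

**Theorem 1.** Let d ≥ 1 and ν ≥ 1. For each P ∈ 𝒫_ν the minimizer θ_P exists and is unique. On 𝒫_ν, the rule (3)–(4) has the following properties.

**(a)** It is strictly proper.

**(b)** It is robust: each L(P,·) is bounded and continuous. If P_n → P weakly within 𝒫_ν, then L(P_n,·) → L(P,·) uniformly.

**(c)** For every invertible affine map T,
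$$L(TP,Ty)-L(TP',Ty)=L(P,y)-L(P',y).$$
In particular, D(TP,TQ) = D(P,Q).

**(d)** It is locally scale invariant at every Q ∈ 𝒫_ν, and s is positive definite.

**(e)** For each Q ∈ 𝒫_ν there is a constant C_Q such that, for all η = (μ,σ) and η′ = (μ′,σ′),
$$\sup_y|L(Q_\eta,y)-L(Q_{\eta'},y)|\le C_Q\,\operatorname{arcosh}\Big(1+\frac{|\eta-\eta'|^2}{2\sigma\sigma'}\Big).$$

Parts (a), (b) and (d) disprove the conjecture. Part (e) answers the question about outliers on a relative scale: the effect of one observation on the comparison is bounded in terms of the relative location and scale of the two forecasts, whatever the units.

A restriction such as (2) is unavoidable.

**Theorem 2.** Let 𝒞 ⊇ 𝒫₁ be an affine-invariant class of laws on ℝ^d, with the weak topology. The following are equivalent.

1. There is a jointly Borel measurable, robust, strictly proper rule on 𝒞 whose divergence is affine invariant.
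2. sup{P(V) : P ∈ 𝒞, V an affine hyperplane} < 1.
3. 𝒞 ⊆ 𝒫_ν for some ν.

Thus the rules of Theorem 1 cover every such class on which any rule of this kind exists.

The next result shows what is true in the conjecture. It assumes only local invariance, and only at the normal law. Write N_η for the normal law with mean μ and standard deviation σ, and N(a,v) for the normal law with mean a and variance v.

**Theorem 3.** Let L be proper on a class 𝒞 of laws on ℝ containing the nondegenerate normal laws. Suppose that each L(P,·) is integrable under these laws, and that (η,η′) ↦ L(N_η,N_{η′}) is C². Suppose that L is locally scale invariant at N(0,1) with s ≠ 0, and let c = s₁₁ be the location entry. Then c > 0, and for 0 < τ < σ,

$$\int D(N_{\mu,\sigma},N_{a,\tau})\;N(\mu,\sigma^2-\tau^2)(da)=2c\log(\sigma/\tau). \tag{5}$$

If also inf_a H(N(a,1)) > −∞, then

$$\limsup_{|y|\to\infty}\frac{L(P,y)}{\log|y|}\ge 2c\qquad\text{for every }P\in\mathcal C. \tag{6}$$

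In particular, L is not robust if it is bounded below by a constant, or if L(TP,Ty) = L(P,y) for all translations T.

This explains the terms ω in (3): a robust rule of this kind cannot itself be translation invariant, although its score differences can be. Theorem 3 also shows that two growth rates are optimal in order.

* For our rule, L + ω is translation invariant by (9) below, and it equals 2 log|y| + O(1). Hence the logarithmic order in (6) is attained.
* Average the bound in Theorem 1(e) over a as in (5). By arcosh x ≤ log 2x and Jensen's inequality, the result is at most C_Q log(2σ/τ). By (5), no rule covered by Theorem 3 has averaged sup-norm score differences below 2c log(σ/τ).

Finally, no choice of normalization repairs the stationary members of (1).

**Corollary 4.** In (1), let g(x,y) = ψ(x−y) on ℝ and h ∈ C³(0,∞). If the rule is locally scale invariant at N(0,1) with s ≠ 0, then some score difference between two normal forecasts is unbounded.

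### Ideas taken from earlier work

Obtaining a proper rule by optimizing over an action is the Bayes-act principle [7, 8]. The lift to ℝ^{d+1}, condition (2), and the subtraction of a function of y to avoid moment assumptions come from the theory of Student-t M-functionals [6, 9]. The use of geodesic convexity follows [10, 11].

If the term ⟨x,y⟩²_θ is deleted from (3), then θ_P becomes the Student-t functional. The resulting rule depends on P only through θ_P, so it is not strictly proper. The point of (3) is that it separates all laws while preserving geodesic convexity.

## 3. Proof of Theorem 1

### 3.1 Kernel scores with a selected kernel

**Lemma 5.** Let (k_θ) be any family of symmetric measurable kernels, integrable under P⊗Q for all P, Q in a given class. Suppose that

$$\Delta_\theta(P,Q):=-\tfrac12\iint k_\theta\,d(P-Q)\,d(P-Q)\ge0,$$

and that each F_P has a minimizer θ_P. Then (4) is proper, and

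$$D(P,Q)=\big[F_Q(\theta_P)-F_Q(\theta_Q)\big]+\Delta_{\theta_P}(P,Q). \tag{7}$$

*Proof.* Expanding Δ gives L(P,Q) = F_Q(θ_P) + Δ_{θ_P}(P,Q). In particular H(Q) = F_Q(θ_Q). This gives (7), in which both terms are nonnegative. ∎

The rule (1), for t_P > 0, is the special case

$$k_t=-2h'(t)\,g+2\big(th'(t)-h(t)\big),\qquad t>0.$$

Indeed, F_P(t) = −h(t) − h′(t)(t_P − t) is minimized at t = t_P, by convexity of h. So in (1) the forecast selects only a multiple of a fixed kernel and an additive constant. In (3) it also selects the shape of the kernel.

### 3.2 Lifting to the sphere

Index the coordinates of ℝ^{d+1} by 0,…,d, and let u(x) = (1,x)/√(1+|x|²) ∈ S^d. For a positive definite (d+1)×(d+1) matrix M and u, u′ ∈ S^d, set

$$K_M(u,u')=\log\!\big(2(u^\top Mu)(u'^\top Mu')-(u^\top Mu')^2\big)+2R(M),$$

$$R(M)=\frac{(\nu-1)\log (M^{-1})_{00}-\log\det M}{\nu+d}.$$

By the Cauchy–Schwarz inequality, the argument of the first logarithm lies between (uᵀMu)(u′ᵀMu′) and twice that number. Hence K is jointly smooth in (M,u,u′). Since R(λM) = R(M) − log λ, we have K_{λM} = K_M for all λ > 0.

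Let M_θ be the matrix of the quadratic form

$$(x_0,x)\mapsto x_0^2+(x-x_0m)^\top\Sigma^{-1}(x-x_0m).$$

Then det M_θ = 1/det Σ and (M_θ^{-1})₀₀ = 1, so

$$k_\theta(x,y)=K_{M_\theta}(u(x),u(y)).$$

Completing the square shows that every positive definite matrix is uniquely a positive multiple of some M_θ. Rescaling M_θ therefore gives a diffeomorphism from the parameter space onto

$$\mathcal M=\{M\text{ positive definite}:\det M=1\}.$$

We regard F_P as a function on ℳ. Since the sphere is compact, each k_θ is bounded, F_P is smooth, and we may differentiate under the integral for every P.

### 3.3 The minimizer

**Lemma 6.** Let P ∈ 𝒫_ν, let |det G| = 1, and let B ≠ 0 be symmetric with trace zero. Put M_t = Gᵀe^{tB}G and φ(t) = F_P(M_t). Then φ″ > 0 everywhere, and φ(t) → ∞ as t → ±∞.

*Proof.* Absorbing an orthogonal matrix into G, we may assume B = diag(b₀,…,b_d) with b₀ ≤ … ≤ b_d.

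*Convexity.* Let ξ = Gu and ξ′ = Gu′. By Lagrange's identity, the argument of the first logarithm in K_{M_t} is

$$\sum_{i,j}e^{t(b_i+b_j)}\Big[\xi_i^2\xi_j'^2+\tfrac12(\xi_i\xi'_j-\xi_j\xi'_i)^2\Big].$$

Also det M_t = 1 and

$$(M_t^{-1})_{00}=\sum_i e^{-tb_i}\big((G^{-1})_{0i}\big)^2 .$$

Consider any function log Σ_l a_l e^{tλ_l}, with a_l ≥ 0 not all zero. Its second derivative is the variance of the λ_l under weights proportional to a_l e^{tλ_l}. This is nonnegative, and if it vanishes at one t then it vanishes at every t.

Since ν ≥ 1, φ is an integral of nonnegative combinations of such functions. Hence either φ″ > 0 everywhere or φ is affine.

*Growth.* Let i(u) = max{i : (Gu)_i ≠ 0} and r = min{i : (G^{-1})_{0i} ≠ 0}. As t → ∞, we have t⁻¹ log(uᵀM_t u) → b_{i(u)}, and the left side is bounded uniformly in u and t ≥ 1. By the two-sided bound in §3.2 and dominated convergence,

$$\Lambda:=\lim_{t\to\infty}\frac{\varphi(t)}t=\int b_{i(u(x))}\,dP(x)-\frac{(\nu-1)b_r+\sum_i b_i}{\nu+d}.$$

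For 0 ≤ j < d, let

$$W_j=\operatorname{span}(G^{-1}e_0,\dots,G^{-1}e_j),\qquad V_j=\{x:(1,x)\in W_j\}.$$

Then i(u(x)) > j exactly when x ∉ V_j. Substitute b_i = b₀ + Σ_{j<i}(b_{j+1} − b_j) into Λ. The coefficient of b₀ vanishes, and we obtain

$$\Lambda=\sum_{j=0}^{d-1}(b_{j+1}-b_j)\Big[1-P(V_j)-\frac{(\nu-1)\mathbf 1_{\{j<r\}}+d-j}{\nu+d}\Big].$$

There are two cases for the bracket.

* If j < r, then W_j ⊆ {x₀ = 0}, so V_j is empty. The bracket equals (j+1)/(ν+d) > 0.
* If j ≥ r, then V_j is an affine subspace of dimension j. The bracket equals (ν+j)/(ν+d) − P(V_j), which is positive by (2).

At least one gap b_{j+1} − b_j is positive, so Λ > 0. Replacing B by −B handles t → −∞. Thus φ tends to infinity at both ends and cannot be affine. ∎

**Lemma 7.** For P ∈ 𝒫_ν, the function F_P has a unique minimizer, and its Hessian there is positive definite. The map P ↦ θ_P is weakly continuous on 𝒫_ν.

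*Proof.* *Existence.* The map B ↦ e^B identifies the symmetric trace-zero matrices with ℳ. Suppose that the closed set {B : F_P(e^B) ≤ F_P(I)} is unbounded. Then it contains points t_nB_n with t_n → ∞, ‖B_n‖ = 1 and B_n → B. By convexity, F_P(e^{tB_n}) ≤ F_P(I) for 0 ≤ t ≤ t_n. Hence F_P(e^{tB}) ≤ F_P(I) for all t ≥ 0, contradicting Lemma 6. So the set is compact and a minimizer exists.

*Uniqueness and the Hessian.* Any two distinct points of ℳ lie on a curve as in Lemma 6, which gives uniqueness. Every nonzero tangent vector at the minimizer is the velocity of such a curve. The gradient vanishes there, so φ″(0) > 0 shows that the Hessian is positive definite.

*Continuity.* Let P_n → P weakly. Then F_{P_n} → F_P pointwise, and hence locally uniformly, by equicontinuity. Write the minimizer of F_P as GᵀG, and fix ε > 0. For large n,

$$F_{P_n}(G^\top e^BG)>F_{P_n}(G^\top G)\qquad\text{whenever }\|B\|=\varepsilon.$$

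By convexity along rays, this also holds whenever ‖B‖ ≥ ε. So the minimizer of F_{P_n} has ‖B‖ < ε. ∎

### 3.4 The five properties

**(a)** Fix θ, put M = M_θ, and let w(x) = M^{1/2}u(x)/|M^{1/2}u(x)|. For some bounded function a,

$$k_\theta(x,y)=a(x)+a(y)+\log\!\big(1-\tfrac12(w(x)\cdot w(y))^2\big).$$

The first two terms contribute nothing to Δ_θ. The power series of the logarithm converges uniformly, so

$$\Delta_\theta(P,Q)=\sum_{j\ge1}\frac1{j\,2^{j+1}}\Big\|\int w^{\otimes 2j}\,d(P-Q)\Big\|^2\ge0. \tag{8}$$

If this sum vanishes, the bounded random matrix wwᵀ has the same moments under P and Q, and hence the same law. The point x is a Borel function of w(x)w(x)ᵀ: with Π = M^{-1/2}wwᵀM^{-1/2}, we have x_i = Π_{0i}/Π_{00}. Thus P = Q. Strict propriety follows from (7).

**(b)** The function L(P,·) is a continuous function on S^d composed with u, so it is bounded and continuous.

Let P_n → P. By Lemma 7, k_{θ_{P_n}} → k_{θ_P} uniformly, and F_{P_n}(θ_{P_n}) → F_P(θ_P). For M = M_{θ_P}, the functions

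$$u'\mapsto\int K_M(u(x),u')\,dP_n(x)$$

are equicontinuous on S^d and converge pointwise to the corresponding function for P. They therefore converge uniformly, which proves (b).

**(c)** Let Tx = Ax + b, and put Tθ = (Am + b, AΣAᵀ). The function

$$\gamma_T(y)=\frac{2\log|\det A|}{\nu+d}+\omega(y)-\omega(Ty)$$

is bounded. Since ⟨Tx,Ty⟩_{Tθ} = ⟨x,y⟩_θ,

$$k_{T\theta}(Tx,Ty)=k_\theta(x,y)+\gamma_T(x)+\gamma_T(y).$$

Thus F_{TP}(Tθ) = F_P(θ) + ∫γ_T dP. Uniqueness of the minimizer gives θ_{TP} = Tθ_P, and so

$$L(TP,Ty)=L(P,y)+\gamma_T(y). \tag{9}$$

As γ_T does not depend on P, (c) follows.

**(d)** Write θ_Q = (m,Σ). Then θ_{Q_η} = (μ + σm, σ²Σ), which is a smooth immersion as a function of η. Also

$$u(\mu+\sigma x)=J_\eta u(x)/|J_\eta u(x)|,\qquad J_\eta(x_0,x)=(x_0,\;x_0\mu+\sigma x).$$

Substituting into (4) and using compactness of the sphere gives

$$L(Q_\eta,y)=\Phi(\eta,u(y)),\qquad \Phi\text{ smooth on }\mathbb R^d\times(0,\infty)\times S^d. \tag{10}$$

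Hence f(η) = D(Q_η,Q) is smooth, with minimum 0 at η₀ = (0,1). Let s = ½∇²f(η₀). By (c),

$$D(Q_{\eta+\delta},Q_\eta)=f(\eta_0+\delta/\sigma)=\sigma^{-2}\delta^\top s\,\delta+o(|\delta|^2).$$

By (7), f(η) ≥ F_Q(θ_{Q_η}) − F_Q(θ_Q). By Lemma 7 and the immersion property, the right side is at least a positive multiple of |η − η₀|² near η₀. So s is positive definite.

**(e)** By (10), C_Q = max_{u∈S^d} |∇_ηΦ(η₀,u)| is finite. By (c), with z = (y − μ)/σ,

$$L(Q_{\eta+\delta},y)-L(Q_\eta,y)=L(Q_{\eta_0+\delta/\sigma},z)-L(Q,z).$$

Therefore |∇_η L(Q_η,y)| ≤ C_Q/σ for all η and y. Integrate along a geodesic of the hyperbolic metric |dη|/σ on the upper half-space. The distance function of this metric is the arcosh expression in (e). This completes the proof of Theorem 1. ∎

## 4. Proof of Theorem 2

For 2 ⇒ 3, choose ν ≥ 1 so that ν/(ν+d) exceeds the supremum. For 3 ⇒ 1, use Theorem 1; part (b) gives joint continuity. It remains to prove 1 ⇒ 2.

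**Step 1: how L transforms.** Let U be the uniform law on [0,1]^d. For an invertible affine map T, define the bounded Borel function

$$\gamma_T(y)=L(TU,Ty)-L(U,y).$$

Since D(TU,TQ) = D(U,Q),

$$\int\gamma_T\,dQ=H(TQ)-H(Q)\qquad(Q\in\mathcal C). \tag{11}$$

Thus γ_{TT′} − γ_T∘T′ − γ_{T′} has integral zero under every Q ∈ 𝒞. The class contains U, and it contains (1−ε)U + εδ_y for every y and 0 < ε < 1/(d+1). It follows that

$$\gamma_{TT'}(y)=\gamma_T(T'y)+\gamma_{T'}(y)\qquad\text{for every }y. \tag{12}$$

Let τ_y denote translation by y, and put ℓ(y) = γ_{τ_y}(0). This function is Borel by joint measurability. For linear A, put χ(A) = γ_A(0). By (12), χ is a homomorphism from GL_d(ℝ) to (ℝ,+).

If T has linear part A, then Tτ_y = τ_{Ty}A. Applying (12) at 0 to both products gives

$$\gamma_T(y)=\chi(A)+\ell(Ty)-\ell(y). \tag{13}$$

**Step 2: χ(2I) > 0.** For e ∈ {0,1}^d, let T_e y = (y+e)/2. Then U = 2^{-d}Σ_e T_eU. By strict propriety,

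$$H(U)=2^{-d}\sum_eL(U,T_eU)>2^{-d}\sum_eH(T_eU).$$

Let Y ∼ U, let e be uniform and independent of Y, and put Y′ = T_eY. Then Y′ ∼ U. By (11) and (13),

$$0>\chi(I/2)+\mathbb E[\ell(Y')-\ell(Y)].$$

The difference ℓ(Y′) − ℓ(Y) is bounded, by (13). Let ℓ_n be ℓ truncated to [−n,n]. Then 𝔼[ℓ_n(Y′) − ℓ_n(Y)] = 0 and |ℓ_n(Y′) − ℓ_n(Y)| ≤ |ℓ(Y′) − ℓ(Y)|. By dominated convergence, the expectation in the display is zero. Hence χ(2I) = −χ(I/2) > 0.

**Step 3: mass on a hyperplane.** Let A = diag(2,1,…,1). The d maps that double a single coordinate are conjugate to one another and have product 2I. So

$$\kappa:=\chi(A)=\chi(2I)/d>0.$$

By (13), γ_A = κ on the hyperplane V₀ = {y₁ = 0}, which A fixes pointwise. Let C = sup|γ_A|.

Take Q ∈ 𝒞 and put p = Q(V₀). By (12), γ_{A^n} = Σ_{j<n} γ_A∘A^j. Using (11) and propriety,

$$n\big(p\kappa-(1-p)C\big)\le H(A^nQ)-H(Q)\le\sup_yL(U,y)-H(Q).$$

Letting n → ∞ gives p ≤ C/(C+κ) < 1. This bound does not depend on Q. Since 𝒞 is affine invariant, it holds for every hyperplane. ∎

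## 5. Proofs of Theorem 3 and Corollary 4

We use Widder's theorem [12]: a nonnegative classical solution of ∂_vW = ½∂_a²W on a strip ℝ × (v₁,v₂) is the Gauss–Weierstrass transform of a nonnegative measure. By Tonelli's theorem, it therefore satisfies

$$W(\mu,v)=\int W(a,v_0)\,N(\mu,v-v_0)(da)\qquad(v_1<v_0<v<v_2). \tag{14}$$

Adding a constant extends (14) to solutions that are bounded below.

### Proof of Theorem 3

**A heat equation for the entropy.** Let ℋ = ∂_v − ½∂_a², and write H(a,v) = H(N(a,v)). For each P, the function (a,v) ↦ L(P,N(a,v)) is smooth and is annihilated by ℋ. Differentiation under the integral is justified by domination with a wider normal density.

On pairs of normal laws, D is C², nonnegative, and zero on the diagonal. At a diagonal point its gradient vanishes. Its Hessian there is positive semidefinite, and the associated quadratic form vanishes on all vectors (δ,δ). These vectors therefore lie in the kernel of the Hessian, so its two diagonal blocks are equal.

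Local scale invariance says that the second derivative of D in the forecast's mean is 2c/v on the diagonal. The same therefore holds for the second derivative in the true mean. Apply ℋ to the identity

$$L(P,N(a,v))=H(a,v)+D(P,N(a,v))$$

with P a fixed normal law, and evaluate at the point where N(a,v) = P. This gives

$$\mathcal H H=c/v\qquad\text{everywhere}. \tag{15}$$

**The identity (5).** Propriety gives c ≥ 0. By (15), for any fixed P the function

$$W(a,v)=D(P,N(a,v))+c\log v$$

solves the heat equation. It is bounded below on v > τ²/2. Apply (14) with v = σ², v₀ = τ² and P = N(μ,σ²). The result is (5).

If c = 0, then (5) and continuity give D(N_{μ,σ},N_{a,τ}) = 0 for all μ and a whenever σ > τ. Then δᵀsδ = 0 on the half-plane δ₂ > 0, so s = 0. Hence c > 0.

**The growth bound (6).** For σ > 1, the law N(0,σ²) is the mixture of the laws N(a,1) over a ∼ N(0,σ²−1). Propriety, Fubini's theorem and (5) give, for every P ∈ 𝒞,

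$$L(P,N(0,\sigma^2))\ge H(0,\sigma^2)\ge\inf_aH(a,1)+2c\log\sigma. \tag{16}$$

Suppose that (6) fails. Then there are β ∈ (0,2c) and y₀ ≥ 1 such that L(P,y) ≤ β log|y| for |y| > y₀. Since L(P,·) is locally integrable, it follows that

$$L(P,N(0,\sigma^2))\le\beta\log\sigma+O(1)\qquad(\sigma\to\infty).$$

This contradicts (16).

Finally, H(a,1) is bounded below if L is, and it is constant in a if L is translation invariant. ∎

### Proof of Corollary 4

We may assume that ψ is not constant. By Schoenberg's Hilbert-space representation of negative definite kernels [13, Ch. 3], the function q = √(ψ − ψ(0)) defines a pseudometric q(x−y). Hence |q(x−y) − q(y)| ≤ q(x). By subadditivity and continuity, q(x) = O(1+|x|).

For a standard normal Z, the function t(σ) = 𝔼ψ(√2 σZ) is therefore positive and smooth. The rule (1) takes the form

$$L(N_{\mu,\sigma},y)=\alpha(\sigma)\,\mathbb E\psi(\mu+\sigma Z-y)+\beta(\sigma),\qquad \alpha(\sigma)=-2h'(t(\sigma))\ge0,$$

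and its entropy is −h(t(σ)).

This rule is translation invariant and satisfies the hypotheses of Theorem 3 on the normal family. By (6), ψ is unbounded. By (15),

$$-h(t(\sigma))=2c\log\sigma+\text{const},\qquad c>0. \tag{17}$$

Choose y_n with ψ(y_n) → ∞. The bounds on q give 𝔼ψ(σZ − y_n)/ψ(y_n) → 1 for each σ. If all score differences between normal forecasts were bounded, α would therefore be constant. Since the derivative of −h(t(σ)) is ½αt′(σ), we would have

$$-h(t(\sigma))=\tfrac12\alpha\,t(\sigma)+\text{const}.$$

The right side is bounded below, which contradicts (17) as σ → 0. ∎
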